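\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Mo}{\mathcal M^\circ}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\ep}{\epsilon}
\newcommand{\ze}{\zeta}
\newcommand{\bd}{\partial}

\title{Exotic Bers slices with infinitely many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The projective structures with quasi-Fuchsian holonomy on a closed Riemann surface $X$ of genus at least two are divided into slices, one for each multicurve. The empty multicurve gives the Bers slice, and the other slices are called exotic. We show that, for every $X$, some exotic Bers slice has infinitely many connected components. The components accumulate at a cusp group, and they come from an intersection of translates of a Maskit slice.
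\end{abstract}

\section{Introduction}

A classical problem on complex projective structures is to describe those structures on a given Riemann surface whose holonomy is discrete. This paper concerns the structures with quasi-Fuchsian holonomy.

Let $S$ be a closed oriented surface of genus $g\ge2$, and put $d=3g-3$. Let $P(S)$ be the space of marked projective structures on $S$, and let $Q(S)$ be the open subset of structures with quasi-Fuchsian holonomy. By Goldman \cite{Go}, the components $Q_\gamma$ of $Q(S)$ are indexed by the multicurves $\gamma$ with positive integer weights. For a point $X$ of the Teichm\"uller space $T(S)$, let $P(X)\cong\C^d$ be the space of projective structures on $X$, and set
$$
B_\gamma(X):=P(X)\cap Q_\gamma .
$$
The set $B_0(X)$ is the Bers slice, and it is a cell. For $\gamma\ne0$ the set $B_\gamma(X)$ is called an {\it exotic Bers slice}. Scannell and Wolf \cite{SW} showed that each slice contains exactly one structure with Fuchsian holonomy, its {\it Fuchsian center}. This leads to the following question, recorded as open in the survey of Dumas \cite{Du}: ``Are exotic Bers slices connected?'' Equivalently, does every component of $P(X)\cap Q(S)$ have a Fuchsian center? Computer pictures for punctured tori suggest a negative answer; see \cite{Du} and \cite{KSWY}. We prove that the answer is negative over every closed Riemann surface. (Theorem \ref{main} is a more precise version.)

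\begin{thm}\label{intro}
For every $X\in T(S)$ there is a multicurve $\gamma$ such that $B_\gamma(X)$ has infinitely many connected components.
\end{thm}

As far as we know, no exotic Bers slice of a closed surface was previously proved to be disconnected. The companion question in \cite{Du}, whether these slices are bounded, is not treated here.

The main idea comes from Ito's work \cite{It2} on linear slices of punctured torus groups. Let $\sigma_\mu$ $(\mu\in\C^d)$ be the plumbing family of representations in which the curves $a_1,\dots,a_d$ of a pants decomposition are parabolic. Let $\D$ be the set of $\mu$ for which $\sigma_\mu$ is discrete and faithful. Suppose that discrete faithful representations converge to $\sigma_\mu$, and that the complex lengths $\lambda_j$ of the $a_j$ tend to $0$ tangentially, so that the vector $(2\pi i/\lambda_j)$ converges modulo $\Z^d$ to some $\ze$. Ito's observation is that
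\begin{equation}\label{translates}
\mu\in\bigcap_{k\in\Z}(k\ze+\D).
\end{equation}
Now assume that the holonomy image of $P(X)$ meets the plumbing family at an isolated point $\sigma_\mu$. Assume also that \eqref{translates} fails for all $\ze$ on the boundary of a bounded open set, while it holds in a stable way at some point inside. Then each distant integer translate of this open set encloses a component of $P(X)\cap Q(S)$.

Two things are needed to realize this situation. First, an intersection of translates of $\D$ must have a compact isolated piece. We obtain one from a second tangential limit, taken at a maximal cusp, near which $\D$ resembles a product of cardioids. Second, the cusp $\sigma_\mu$ must occur over the prescribed surface $X$. For this we graft along multicurves of large weight and large twisting, and compute the limit of the resulting Riemann surfaces as a function of $\mu$.

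The use of a periodic family of bounded pieces is due to Bromberg \cite{Br}, who proved with it that the space of punctured torus groups is not locally connected. Magid \cite{Mag} extended that theorem to closed surfaces. Their results disconnect small neighborhoods in the whole deformation space, whereas we need a barrier in all $d$ directions of a given fiber. The underlying wrapping phenomenon was found by Anderson and Canary \cite{AC} and applied to $Q(S)$ by McMullen \cite{Mc2} and Ito \cite{It1}. Disconnected linear slices are studied in \cite{KY}. The result closest to our grafting step is Gupta's theorem \cite{Gu} that the integral graftings of a Fuchsian structure are dense in moduli space.

Section 2 fixes notation for projective structures. Section 3 treats tangential limits near the Maskit slice. The compact piece is constructed in section 4, and grafting is studied in section 5. The main theorem is proved in section 6. The statements depend on each other as follows:
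$$
\xymatrix@R=14pt@C=14pt{
\fbox{Propositions \ref{nec}, \ref{suf}} \ar@{=>}[r] & \fbox{Proposition \ref{island}} \ar@{=>}[r] & \fbox{Theorem \ref{main}}\\
\fbox{Theorem \ref{limit}} \ar@{=>}[r] & \fbox{Proposition \ref{hit}} \ar@{=>}[ur] &
}
$$

\section{Spaces of projective structures}

We refer to \cite{Du} for the material of this section. Let $R(S)$ be the complex manifold of conjugacy classes of non-elementary representations $\pi_1(S)\to\mathrm{PSL}(2,\C)$. The discrete faithful ones form a closed subset. The projection $\pi:P(S)\to T(S)$ is holomorphic with fibers $P(X)$, and the holonomy map $\hol:P(S)\to R(S)$ is a local biholomorphism (Hejhal, Earle, Hubbard). The mapping class group acts on $P(S)$, permuting the fibers and the components of $Q(S)$. Hence in Theorem \ref{intro} we may change the marking of $X$.

Let $Z=\Omega/\Gamma\in P(S)$, where $\Omega$ is a simply connected invariant component of a Kleinian group $\Gamma$. Let $c\subset Z$ be a simple closed curve with loxodromic holonomy. Take a lift $\tilde c\subset\Omega$, with repelling and attracting fixed points $c^-$ and $c^+$, and a branch on $\Omega$ of
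\begin{equation}\label{wc}
w_c=\log\frac{z-c^-}{z-c^+}.
\end{equation}
For an integer $M\ge1$, let $A_c$ be the region between the curves $w_c(\tilde c)$ and $w_c(\tilde c)+2\pi iM$, modulo the translation induced by the holonomy of $c$. Cutting $Z$ along $c$ and inserting the annulus $A_c$ is called {\it grafting} along $c$ with weight $M$. Doing this for all components of a multicurve $\gamma$, we obtain a structure $\Gr_\gamma(Z)$ with the same holonomy as $Z$. It depends only on the isotopy class of $\gamma$.

We often use the following form of Hurwitz's theorem. Let $F$ be a holomorphic map between $d$-dimensional manifolds, and let $p$ be isolated in $F^{-1}(F(p))$. Then every holomorphic map close enough to $F$ near $p$ takes the value $F(p)$ at a point close to $p$, and this point is again isolated in its fiber.

\section{Coordinates near the Maskit slice}

In this section $a=\{a_1,\dots,a_d\}$ is any pants decomposition of $S$.

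\subsection{The Maskit slice}

We recall the plumbing construction \cite{Kr}. Identify each pair of pants with the hyperbolic thrice-punctured sphere. At each cusp choose a coordinate $z$ in the upper half-plane $\HH$ such that the boundary element is $z\mapsto z+1$ and the seams lie on $\re z\in\frac12\Z$. Glue the two coordinates $z,z'$ belonging to $a_j$ by
$$
z'=\mu_j-z .
$$
The holonomy $\sigma_\mu\in R(S)$ of this gluing is defined for all $\mu\in\C^d$. By the rigidity of the thrice-punctured sphere group, every discrete faithful representation in which all $a_j$ are parabolic is some $\sigma_\mu$. Set
$$
\D:=\{\mu:\sigma_\mu\text{ is discrete and faithful}\},\qquad \M:=\D\cap\HH^d .
$$
We call $\M$ the {\it Maskit slice}.

\begin{lem}\label{basic}
The set $\D$ is closed, and it is invariant under $\Z^d$ and under $\mu\mapsto-\mu$. There is $m_0>0$ such that $|\im\mu_j|\ge m_0$ for all $\mu\in\D$ and all $j$.
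\end{lem}

\begin{proof}
Closedness was recalled in section 2. Adding $1$ to $\mu_j$ changes $\sigma_\mu$ by a Dehn twist. Complex conjugation takes $\sigma_\mu$ to $\sigma_{\bar\mu}$. Reflecting all pairs of pants in their seams changes the gluing parameter to $-\bar\mu$. So $\D$ is invariant under $\mu\mapsto\bar\mu$ and $\mu\mapsto-\bar\mu$.

Glue the pants adjacent to $a_j$ along $a_j$ only. The restriction of $\sigma_\mu$ to this subsurface depends only on $\mu_j$, and it is discrete and faithful on a closed $\Z$-invariant subset of $\C$. For real $\mu_j$ its image lies in $\mathrm{PGL}(2,\R)$, in which the pants group is already a lattice. As the pants group has infinite index in the group of the subsurface, the subset misses $\R$. This gives $m_0$.
\end{proof}

We collect some known facts. The last one is the density theorem for pared manifolds \cite{BCM}, \cite{NS}. The others belong to the classical deformation theory; see \cite{Kr}.

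\begin{thm}\label{known}
\begin{enumerate}
\item The $\mu\in\D$ for which $\sigma_\mu$ is geometrically finite, with no cusps other than the $a_j$, form an open set with $2^d$ components. The sign of $\im\mu_j$ tells on which side of $S\times\R$ the cusp $a_j$ lies.
\item The component $\Mo$ lying in $\HH^d$ contains all $\mu$ with $\im\mu_j>1$ for every $j$. For $\mu\in\Mo$ the image of $\sigma_\mu$ has a simply connected invariant component $\Omega_\mu$, whose quotient $Z_\mu\in P(S)$ varies holomorphically. The other components are round disks stabilized by the pants groups.
\item $\M$ is the closure of $\Mo$.
\end{enumerate}
\end{thm}

A point $\mu\in\M$ is a {\it maximal cusp} if $\sigma_\mu$ is geometrically finite and a second pants decomposition, on the side opposite to $a$, is parabolic. Every pants decomposition having no curve in common with $a$ occurs in this way \cite{Mas}. The next lemma is a weak form of the density of cusps; compare \cite{Mc1}.

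\begin{lem}\label{cusp}
For every $R>0$ there is a maximal cusp $\mu\in\M$ with $\im\mu_j>R$ for all $j\ge2$.
\end{lem}

\begin{proof}
The parameters at which an element not conjugate into any $\langle a_j\rangle$ has trace $\pm2$ form a countable union of complex hypersurfaces. Start from a generic point with all $\im\mu_j>R+1$, and decrease $\im\mu_1$. This half-line misses the hypersurfaces. Its first point $\mu^0$ outside $\Mo$ lies in $\M$ and has no new parabolics. Hence the end opposite to $a$ is degenerate, with a filling ending lamination $\Lambda$.

Take simple closed curves converging projectively to a measure on $\Lambda$, complete them to pants decompositions, and consider the corresponding maximal cusps. By the double limit theorem \cite{Th2}, a subsequence converges in $\M$. By continuity of length \cite{Bk}, the limit has ending lamination $\Lambda$. It equals $\mu^0$ by the ending lamination theorem \cite{BCM}.
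\end{proof}

\subsection{Opening the cusps}

We extend $\mu$ to a system of complex Fenchel--Nielsen coordinates; compare \cite[section 7]{It2}. For $\tau\in\HH^d$ put
$$
x(\tau):=(-4\pi^2/\tau_j^2)_{j=1}^d .
$$
This map is injective and open. Let $e_1,\dots,e_d$ be the standard basis of $\C^d$.

\begin{lem}\label{coord}
There is a holomorphic family $\sigma_{\mu,x}$, defined for $\mu\in\C^d$ and small $x\in\C^d$, with the following properties.
\begin{enumerate}
\item $\sigma_{\mu,0}=\sigma_\mu$, and $x_j$ is the square of the complex length of $a_j$.
\item $(\mu,x)$ are local coordinates on $R(S)$ near each $\sigma_\mu$.
\item $\sigma_{\mu+e_j,x}$ differs from $\sigma_{\mu,x}$ by a Dehn twist about $a_j$.
\item $\sigma_{\mu+\tau_je_j,\,x(\tau)}=\sigma_{\mu,\,x(\tau)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $E_j=\left(\begin{smallmatrix}0&1\\x_j/4&0\end{smallmatrix}\right)$. The map $J(z)=-z$ conjugates $E_j$ to $-E_j$. Near the thrice-punctured sphere group, representations of a pants group are parameterized holomorphically by their boundary traces. Deform the cusp coordinates holomorphically in $x$ so that the boundary element at $a_j$ is $\exp E_j$, and glue by $\exp(\mu_jE_j)J$. This gives 1 and 3. If $x=x(\tau)$ then $\exp(\tau_jE_j)=-I$, which gives 4.

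Conversely, a representation near $\sigma_\mu$ determines $x$. Its $j$-th gluing map conjugates $\exp E_j$ to its inverse and is close to $z\mapsto\mu_j-z$. It is therefore $\exp(\mu'_jE_j)J$ for a unique $\mu'_j$ near $\mu_j$. This gives 2.
\end{proof}

\subsection{Tangential convergence}

We say that a sequence $\rho_s=\sigma_{\mu^s,x(\tau^s)}$ {\it converges tangentially to} $(\mu,\ze)\in\C^d\times\C^d$ if
$$
\mu^s\to\mu,\qquad x(\tau^s)\to0,\qquad \tau^s-n^s\to\ze
$$
for some $n^s\in\Z^d$. In this case Lemma \ref{coord} shows that, for each $k\in\Z$, the representation
\begin{equation}\label{shift}
\sigma_{\mu^s-k(\tau^s-n^s),\,x(\tau^s)}
\end{equation}
differs from $\rho_s$ by Dehn twists, and it converges to $\sigma_{\mu-k\ze}$. We thus obtain Ito's necessary condition in any genus.

\begin{prop}\label{nec}
If discrete faithful representations converge tangentially to $(\mu,\ze)$, then $\mu-k\ze\in\D$ for all $k\in\Z$.
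\end{prop}

For the converse we use hyperbolic Dehn filling \cite{Th1}, \cite{BO}, \cite{Co}.

\begin{thm}[Thurston, Bonahon--Otal, Comar]\label{fill}
Let $\chi$ be the holonomy of a geometrically finite hyperbolic $3$-manifold, and let $(a_j,c_j)$ be bases of its rank-$2$ cusp groups. Let $\chi_s\to\chi$ be representations under which the rank-$1$ cusp groups stay parabolic. Suppose that, for each $j$, the pair $\chi_s(a_j),\chi_s(c_j)$ is conjugate to $z\mapsto e^{\lambda}z$, $z\mapsto e^{\lambda'}z$, where $\lambda,\lambda'\to0$, $\re\lambda>0$, and $n^s_j\lambda+\lambda'=2\pi i$ with $n_j^s\in\Z$. Then for large $s$ the image of $\chi_s$ is discrete, and its kernel is normally generated by the elements $a_j^{n^s_j}c_j$. If there are no rank-$1$ cusps, the image is convex cocompact.
\end{thm}

\begin{rem}
The theorem is often stated for one sequence $\chi_s$, but the usual proof applies to all of them. If there are no rank-$1$ cusps, truncate the cusps of a smooth strictly convex neighborhood of the convex core. Every representation near $\chi$ is the holonomy of a nearby metric on this compact manifold, and the non-toral boundary stays convex. The equation $n\lambda+\lambda'=2\pi i$ says that each toral end is completed by a non-singular solid torus. A complete hyperbolic manifold with convex boundary has discrete faithful holonomy. If there are rank-$1$ cusps, one first enlarges them to rank $2$ by Klein--Maskit combination and leaves them unfilled.
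\end{rem}

The gluing in the next proof is the one used by Bromberg \cite{Br} for the punctured torus.

\begin{prop}\label{suf}
Suppose that $\rho_s$ converges tangentially to $(\mu,\ze)$.
\begin{enumerate}
\item If $\mu-k\ze$ and $(k+1)\ze-\mu$ lie in $\Mo$ for some $k\in\Z$, then $\rho_s$ is quasi-Fuchsian for large $s$.
\item If $\mu\in\M$ is a maximal cusp whose second pants decomposition is parabolic under all $\rho_s$, and if $\ze-\mu\in\Mo$, then $\rho_s$ is discrete and faithful for large $s$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{shift} we may assume $k=0$ in 1. In both cases, then, $\sigma_\mu$ and $\sigma_{\mu-\ze}$ are geometrically finite and have the cusps $a_j$ on opposite sides. Cut off from each of the two manifolds the ends bounded by the totally geodesic pants of $S\setminus a$, and glue the remaining parts along corresponding pants. The result is a complete geometrically finite manifold homeomorphic to $(S\times\R)\setminus(a\times\{0\})$. Its fundamental group is
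$$
\langle\pi_1(S),c_1,\dots,c_d:[a_j,c_j]=1\rangle ,
$$
and its holonomy $\chi$ restricts to $\sigma_\mu$ on $\pi_1(S)$. In the coordinate $z$ at $a_j$, the cusps of the two parts lie over the strips $0\le\im z\le\im\mu_j$ and $\im(\mu_j-\ze_j)\le\im z\le0$. The outer edges are glued by the translation taking $\mu_j-\ze_j$ to $\mu_j$. So we can choose $c_j$ with $\chi(c_j)(z)=z+\ze_j$.

Extend $\rho_s$ to a representation $\chi_s$ by
$$
\chi_s(c_j):=\rho_s(a_j)^{-n_j^s}=\exp\big((\tau_j^s-n_j^s)E_j\big),
$$
where the last expression is written in the coordinate at $a_j$. Then $\chi_s\to\chi$, and Theorem \ref{fill} applies with $\lambda=2\pi i/\tau_j^s$ and $\lambda'=(\tau_j^s-n_j^s)\lambda$. The subgroup $\pi_1(S)$ maps isomorphically onto the quotient by the relations $a_j^{n^s_j}c_j=1$. Hence $\rho_s$ is discrete and faithful. In case 1 it is also convex cocompact.
\end{proof}

\section{Intersections of translates of the Maskit slice}

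Since $\D=-\D$, the set $\D\cap(2u-\D)$ is an intersection of two translates of $\D$. We show that it can have a compact isolated piece around $u$.

\begin{prop}\label{island}
There exist a pants decomposition $a$, a point $u\in\Mo$ and a bounded open neighborhood $V\subset\C^d$ of $u$ such that
$$
\bd V\cap\D\cap(2u-\D)=\emptyset .
$$
\end{prop}

\begin{proof}
We look for a bounded open set $U$, a real affine function $H$ on $\C^d$, and a point $u\in U\cap\Mo$ such that
\begin{equation}\label{pocket}
H\ge-\tfrac1{32}\ \text{ on }\D\cap\overline U,\qquad
H\ge\tfrac7{32}\ \text{ on }\D\cap\bd U,\qquad H(u)<\tfrac1{16}.
\end{equation}
Then $V=U\cap(2u-U)$ has the required property. Indeed, suppose that $v\in\bd V$ and that $v,\,2u-v\in\D$. Both points lie in $\overline U$ and one of them lies in $\bd U$. Hence $2H(u)=H(v)+H(2u-v)\ge3/16$, a contradiction.

\medskip
{\it Choice of $a$.}
Start with any pants decomposition $a'$, and mark the objects associated with it by a prime. Put $\ep=1/(16d)$ and $m=\inf\{\im\mu_1:\mu\in\M'\}>0$. By Theorem \ref{known} there is $q\in(\M')^\circ$ with $\im q_1<(1+\ep)m$. By Lemma \ref{cusp} there is a maximal cusp $p\in\M'$ with $\ep\,\im p_j>\im q_j$ for $j\ge2$. Set
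$$
\kappa_1=\im p_1+m,\qquad \kappa_j=\im p_j\quad(j\ge2).
$$
Then, for all $j$,
\begin{equation}\label{kappa}
\im\ze_j\ge\kappa_j\ \text{ if }\ze\in p+\M',\qquad \im(p_j+q_j)<(1+\ep)\kappa_j .
\end{equation}
Let $a$ be the second parabolic pants decomposition of $\sigma'_p$. Then $\sigma'_p=\sigma_\nu$ for some $\nu\in\pm\M$, because all the cusps $a_j$ lie on one side. By the symmetry $\mu\mapsto-\mu$, it is enough to establish \eqref{pocket} with $u\in\pm\Mo$.

\medskip
{\it Rescaling.}
The traces of the $2d$ parabolic curves are local coordinates on $R(S)$ at a maximal cusp \cite{CS}. Hence the squared complex lengths $x'_j$ of $\sigma_\mu(a'_j)$ are local coordinates at $\mu=\nu$. Let $y$ be the linear part of $x'/4\pi^2$ at $\nu$. It is an affine coordinate system on $\C^d$, and $x'/4\pi^2=y+O(|y|^2)$. For a large integer $N$, define real affine coordinates
$$
\xi_j=-N^2\,\re y_j,\qquad \eta_j=\frac{N^3}{2\kappa_j}\,\im y_j ,
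$$
and put
\begin{align*}
U&=\Big\{\tfrac14<\xi_j<4,\quad \frac{\im p_j}{\kappa_j}\,\xi_j^{3/2}<\eta_j<10\quad(1\le j\le d)\Big\},\\
H&=\sum_{j}\Big(\eta_j-\frac32\xi_j+\frac12\Big).
\end{align*}
As a subset of the $\mu$-space, $\overline U$ shrinks to $\nu$ when $N\to\infty$, and $|y|=O(N^{-2})$ on it. Writing $x'=x(\tau)$, we have on $\overline U$
$$
\tau_j^{-2}=\xi_jN^{-2}-2i\kappa_j\eta_jN^{-3}+O(N^{-4}),
$$
and therefore
\begin{equation}\label{tau}
\tau_j=N\xi_j^{-1/2}+i\kappa_j\eta_j\xi_j^{-3/2}+O(N^{-1}).
\end{equation}

\medskip
{\it The lower bounds.}
Take points of $\D\cap\overline U$ for a sequence $N\to\infty$, and assume that their coordinates converge to $(\xi,\eta)$. By \eqref{tau}, a subsequence converges tangentially, with respect to $a'$, to some $(p,\ze)$ with
$$
\im\ze_j=\kappa_j\eta_j\xi_j^{-3/2}\ge\im p_j .
$$
Proposition \ref{nec} and Lemma \ref{basic} give $\ze-p\in\M'$. So $\im\ze_j>\im p_j$, and $\eta_j\ge\xi_j^{3/2}$ by \eqref{kappa}. The $j$-th term of $H(\xi,\eta)$ is thus at least
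$$
\xi_j^{3/2}-\tfrac32\xi_j+\tfrac12\ge0 .
$$
If the points lie in $\bd U$, then for some $j$ we have $\xi_j=1/4$, $\xi_j=4$ or $\eta_j=10$; the remaining faces are excluded by $\im\ze_j>\im p_j$. In each case the $j$-th term is at least $1/4$. This proves the first two inequalities of \eqref{pocket} for all large $N$.

\medskip
{\it The point $u$.}
Let $u^N$ be the point near $\nu$ at which $\tau_j=N+p_j+q_j$ for all $j$. By Proposition \ref{suf}, part 2, we have $u^N\in\D$ for large $N$. Its coordinates satisfy $\xi_j\to1$ and $\eta_j\to\im(p_j+q_j)/\kappa_j$. By \eqref{kappa}, $u^N\in U$ and $H(u^N)<d\ep=1/16$ for large $N$. Being close to $\nu$, the point $u^N$ lies in $\pm\M$. We fix a large $N$ and take $u\in\pm\Mo$ close to $u^N$.
\end{proof}

From now on $a$ is the pants decomposition of Proposition \ref{island}.

\section{Relation between grafting and complex lengths}

Let $\gamma$ be a multicurve containing none of the $a_j$. The map $\mu\mapsto\Gr_\gamma(Z_\mu)$ on $\Mo$ is a continuous lift of $\mu\mapsto\sigma_\mu$, so it is holomorphic. In this section we study
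$$
G_\gamma:\Mo\to T(S),\qquad G_\gamma(\mu):=\pi(\Gr_\gamma(Z_\mu)).
$$
We write $\C_+$ for the right half-plane. Products of vectors are taken coordinatewise.

\subsection{Complex lengths}

For $j=1,\dots,d$ in turn, choose a simple closed curve $b_j$ which crosses $a_j$ essentially and is disjoint from $b_1,\dots,b_{j-1},a_{j+1},\dots,a_d$. Then $b=\{b_1,\dots,b_d\}$ is a pants decomposition.

For $\mu\in\Mo$ the element $\sigma_\mu(b_j)$ is loxodromic. Let $L$ be a M\"obius map taking its repelling and attracting fixed points to $0$ and $\infty$. A branch of $\log L$ on $\Omega_\mu$ satisfies
$$
\log L\circ\sigma_\mu(b_j)=\log L+\ell_j(\mu)
$$
for a constant $\ell_j(\mu)$. This defines a holomorphic map $\ell:\Mo\to\C_+^d$.

\begin{lem}\label{rank}
The map $\ell$ is locally biholomorphic on a dense open set.
\end{lem}

\begin{proof}
The trace $\pm2\cosh(\ell_j/2)$ of $\sigma_\mu(b_j)$ does not depend on $\mu_{j+1},\dots,\mu_d$. Cut $b_j$ at its $r\ge1$ intersection points with $a_j$. This writes $\sigma_\mu(b_j)$ as a product in which $r$ copies of $z\mapsto\mu_j-z$ alternate with maps $g_1,\dots,g_r$ independent of $\mu_j$. For $\mu\in\Mo$ no $g_i$ fixes $\infty$, since it comes from an essential arc in $S\setminus a_j$. The coefficient of $\mu_j^r$ in the trace is, up to a power of $i$, the product of the lower left entries of the $g_i$. So it is not zero. The Jacobian matrix of $\ell$ is therefore triangular, and no diagonal entry vanishes identically.
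\end{proof}

\subsection{Surfaces tiled by parallelograms}

Let $\delta$ be a finite union of disjoint essential simple closed curves; parallel components are allowed. We say that $\delta$ {\it fills with} $b$ if it is in minimal position with $b$ and the complement of $b\cup\delta$ consists of disks. The cell decomposition dual to $b\cup\delta$ then has one quadrilateral for each point of $b\cap\delta$.

Given $h\in\C_+^d$, make each quadrilateral meeting $b_j$ into a Euclidean parallelogram, with {\it vertical} sides $2\pi i$ parallel to $b_j$ and {\it slanted} sides $h_j$ parallel to $\delta$. The sides are glued by maps $w\mapsto\pm w+\text{const}$. Denote the resulting point of $T(S)$ by $X_\delta(h)$.

\begin{lem}\label{tile}
\begin{enumerate}
\item The map $h\mapsto X_\delta(h)$ is holomorphic with discrete fibers.
\item For every $X\in T(S)$ and every non-empty open set $O\subset\C_+^d$, there exist $\delta$ filling with $b$, a vector $m$ of positive integers, and $l\in O$ such that $X_\delta(ml)$ is conformally equivalent to $X$.
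\end{enumerate}
\end{lem}

\begin{proof}
Consider more generally a holomorphic quadratic differential whose vertical trajectories form $d$ cylinders with cores $b_j$. It is described by its critical ribbon graph, the vector $e$ of edge lengths, and a vector $h\in\C_+^d$. Here $h_j$ crosses the $j$-th cylinder from a chosen vertex to a chosen vertex. The only conditions on $e$ are positivity and the equality of the two boundary lengths of each cylinder. For a fixed graph we obtain a continuous map $(e,h)\mapsto X(e,h)\in T(S)$. It is holomorphic in $h$, because the Beltrami coefficients of the affine maps between the cylinders are.

By the length--area inequality, the flat metric is the unique conformal metric of least area in which, for every $j$, all curves homotopic to $b_j$ are at least as long as the $j$-th circumference; see \cite{St}. So $e$ and $X(e,h)$ determine the differential, and they determine $h$ up to a countable set. The fibers of $h\mapsto X(e,h)$ are thus countable analytic sets, hence discrete. This proves 1.

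The given surface $X$ carries a differential of this kind \cite{HM}, say $X=X(e^0,h^0)$. Fix $l^0\in O$ and write $h^0=m^0l^0+ir^0$ with $m^0\in\R_{>0}^d$ and $r^0\in\R^d$. By Hurwitz's theorem, for all $(e,m,r)$ near $(e^0,m^0,r^0)$ there is $l\in O$ with $X(e,ml+ir)=X$. The equations on $e$ have integer coefficients, so we can take $e/2\pi$, $r/2\pi$ and $m$ rational. After scaling the flat metric, they are integral.

Now the $j$-th cylinder is tiled by parallelograms with sides $2\pi i$ and $m_jl_j$, and these tilings match along the graph. Let $\delta$ be the union of the slanted midlines. If the parallelograms are replaced by squares, then $b$ and $\delta$ become non-singular closed vertical and horizontal trajectories of a holomorphic quadratic differential. Hence $\delta$ fills with $b$, and 2 follows.
\end{proof}

\subsection{Main estimate}

Fix $\delta$ filling with $b$ and a vector $m$ of positive integers. Let $\delta_M$ be the image of $\delta$ under the product of the $Mm_j$-th powers of the Dehn twists about the $b_j$. Let $\gamma_M$ be $\delta_M$ with weight $M$ on each component.

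\begin{thm}\label{limit}
Let $\mu\in\Mo$. For large $M$ the components of $\delta_M$ are loxodromic under $\sigma_\mu$, and $G_{\gamma_M}(\mu)$ converges to $X_\delta(m\ell(\mu))$ in moduli space as $M\to\infty$.
\end{thm}

\begin{proof}
Put $n_j=Mm_j$ and $X_\infty=X_\delta(m\ell(\mu))$. Implied constants do not depend on $M$. Fix disjoint annuli in $Z_\mu$ around the $b_j$, and perform the twists linearly in them. Then $\delta_M$ consists of {\it strands}, which wind $n_j$ times in the $j$-th annulus, and of {\it connecting arcs}, which do not depend on $M$. The strands correspond to the parallelograms of $X_\infty$.

\medskip
{\it Step 1: fixed points.}
Let $\tilde c\subset\Omega_\mu$ be a lift of an oriented component $c$ of $\delta_M$, chosen to contain a fixed lift of one of its connecting arcs. Its holonomy is
$$
B_1^{k_1}B_2^{k_2}\cdots B_r^{k_r}g .
$$
Here $g$ is the holonomy of the corresponding lift of $\delta$, the $B_i$ $(i\in\Z)$ generate the stabilizers of the successive lifted annuli crossed by that lift, $B_{i+r}=gB_ig^{-1}$, and each $k_i$ is one of the $n_j$. The connecting arc joins the annuli of $B_0$ and $B_1$.

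By minimal position, consecutive annuli are distinct. Since $\sigma_\mu$ is discrete and faithful, $B_i$ and $B_{i+1}$ have no common fixed point. So any small disk about the attracting fixed point of $B_1$ is mapped strictly into itself by the above product, once $M$ is large. Hence $c$ is loxodromic, and $c^+$ tends to the attracting fixed point of $B_1$. In the same way $c^-$ tends to the repelling fixed point of $B_0$.

\medskip
{\it Step 2: the grafted annuli.}
Consider a strand of $\tilde c$ in a lift of the $j$-th annulus. Let $L$ be a M\"obius map sending the fixed points of that lift to $0$ and $\infty$, normalized so that the strand starts at $L=1$ and runs towards $L=\infty$. By periodicity, along the strand
$$
\log L=t\ell_j+O(1),\qquad 0\le t\le n_j .
$$
Step 1, applied at the two ends of the strand, gives $L(c^-)=O(1)$ and $1/L(c^+)=O(e^{-n_j\re\ell_j})$. Hence, for a large constant $C$, the function \eqref{wc} satisfies
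\begin{equation}\label{compare}
w_c=\log L+\text{const}+O\big(|L|^{-1}+|L|e^{-n_j\re\ell_j}\big)
\end{equation}
on the round annulus $C<\log|L|<n_j\re\ell_j-C$. The error term is the single-valued function $\log(1-L(c^-)/L)-\log(1-L/L(c^+))$.

The remaining part of $\tilde c$ near a connecting arc stays in a fixed compact subset of $\Omega_\mu$, while $c^\pm$ tend to distinct points of the limit set. So $w_c$ varies by $O(1)$ there. It follows that, over one period, $w_c(\tilde c)$ stays within $O(1)$ of a polygonal line having one edge $Mm_j\ell_j$ for each strand. Thus the grafted annulus $A_c$ is, up to an error $O(1)$ in its boundary and its period, the chain of parallelograms of $X_\infty$ along the corresponding component of $\delta$, enlarged $M$ times.

\medskip
{\it Step 3: adjacent strands.}
Take two adjacent strands in a lifted annulus, belonging to $\tilde c$ and $\tilde c'$, and orient them in the same direction. In the coordinate $\log L$ they are disjoint curves within $O(1)$ of one segment. The region between them lies in $\Omega_\mu$ and meets no other lift of $\delta_M$. Say that the strand of $\tilde c$ is the lower one.

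The change of coordinate \eqref{compare} commutes with translation by $2\pi i$. Also, all edges of the polygonal lines point to the right, so no other strand of $\tilde c$ or $\tilde c'$ enters the range of \eqref{compare} if $C$ is large. Within this range, therefore, $\log L$ continues to an injective chart on the union of three consecutive regions of the universal cover of the grafted surface. These are a strip of height $2\pi M$ covering part of $A_c$, the region between the strands, and a strip of height $2\pi M$ covering part of $A_{c'}$. By \eqref{compare}, both $w_c$ and $w_{c'}$ extend to this chart, and they differ from $\log L$ by a constant plus $O(1)$.

\medskip
{\it Step 4: patching.}
Let $K$ be $X_\infty$ minus small open disks about the vertices. Map each parallelogram to the grafted surface by $w_c=Mw+\text{const}$, placed as in Step 2. For large $M$ this conformal map is defined on a fixed thin neighborhood of the part of the parallelogram in $K$. Indeed, it extends across vertical sides by Step 2 and across slanted sides by Step 3.

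Along a common side, the transition between two of these maps is holomorphic and within $O(1/M)$ of the identity. By Cauchy's estimate it is $C^1$-close to the identity. Interpolating by fixed cutoff functions, we obtain a $(1+o(1))$-quasiconformal immersion of $K$. It is injective for large $M$. For this, note that it is $C^1$-close to an injective rescaled chart in each $A_c$ and along each slanted side, that the annuli $A_c$ are disjoint, and that different slanted sides correspond to different regions between strands.

The image of $K$ has genus $g$, so its complement consists of disks. Now let the disks removed from $X_\infty$ shrink slowly as $M\to\infty$. Each is surrounded by an annulus of modulus tending to infinity, on which the embedding is almost conformal. Uniformize the disks bounded by the images of the outer circles of these annuli. By compactness of normalized quasiconformal maps and removability of points, the embedding is then close, on a fixed outer subannulus, to a univalent map of the whole disk. Interpolating once more gives a $(1+o(1))$-quasiconformal homeomorphism from $X_\infty$ onto $G_{\gamma_M}(\mu)$.
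\end{proof}

\subsection{Cusps over a prescribed surface}

\begin{prop}\label{hit}
Let $X\in T(S)$, and let $W\subset\Mo$ be a non-empty open set. There exist a multicurve $\gamma$ containing no $a_j$ and a point $\mu\in W$ such that $G_\gamma(\mu)$ is conformally equivalent to $X$, and $\mu$ is isolated in its fiber of $G_\gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{rank} we may assume that $W$ is a ball on which $\ell$ is biholomorphic onto its image. Apply Lemma \ref{tile} to $O=\ell(W)$. The map $G(\mu)=X_\delta(m\ell(\mu))$ has discrete fibers in $W$, and $G(\mu^0)$ is equivalent to $X$ for some $\mu^0\in W$.

By Theorem \ref{limit}, $\gamma_M$ contains no $a_j$ for large $M$, and there are mapping classes $\phi_M$ with $\phi_MG_{\gamma_M}(\mu^0)\to G(\mu^0)$. Holomorphic maps do not increase the Kobayashi distance, and this distance is complete on $T(S)$. So a subsequence of $\phi_MG_{\gamma_M}$ converges locally uniformly on $W$.

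By Theorem \ref{limit} again, the value of the limit at each $\mu$ lies in the mapping class orbit of $G(\mu)$. The mapping class group is countable, so Baire's theorem and the identity theorem show that the limit is $\phi\,G$ for a single mapping class $\phi$. The proposition now follows from Hurwitz's theorem.
\end{proof}

\section{Main results}

\begin{thm}\label{main}
For every $X\in T(S)$ there exist a multicurve $\beta\ne0$ and infinitely many distinct components of $B_\beta(X)$ which converge to a single point $Y\in P(X)$. The holonomy of $Y$ is faithful and geometrically finite, and it makes a pants decomposition parabolic.
\end{thm}

We first choose the point $Y$ and a barrier. Let $u$ and $V$ be as in Proposition \ref{island}. Since $\D$ is closed and $\bd V$ is compact, there is $0<\ep<m_0$ such that $|\ze-2u|<\ep$ implies
\begin{equation}\label{stable}
\ze-u\in\Mo,\qquad \bd V\cap\D\cap(\ze-\D)=\emptyset .
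\end{equation}
Fix an integer $k$ with $km_0>1$ and $k\ep>1+\mathrm{diam}\,V$. Then $(2k+1)u\in\Mo$. By Proposition \ref{hit}, after changing the marking of $X$, there are $\gamma$ and $\mu\in\Mo$ such that
$$
|\mu-(2k+1)u|<1,\qquad Y:=\Gr_\gamma(Z_\mu)\in P(X),
$$
and $\mu$ is isolated in $G_\gamma^{-1}(X)$. Put
$$
\Delta:=\frac{\mu-V}{k},\qquad \ze^0:=\frac{\mu-u}{k}\in\Delta .
$$
Every point of $\overline\Delta$ is within $\ep$ of $2u$; in particular $\overline\Delta\subset\HH^d$. Let
$$
\mathcal G:=\{(\mu',\ze):\ \mu'-k\ze\in\Mo,\ \ (k+1)\ze-\mu'\in\Mo\}.
$$
By \eqref{stable} and the symmetry of $\D$, we have $(\mu,\ze^0)\in\mathcal G$, and
\begin{equation}\label{barrier}
\ze\in\bd\Delta\ \Longrightarrow\ \mu-k\ze\notin\D\ \text{ or }\ \mu-(k+1)\ze\notin\D .
\end{equation}
Below, adding an integer $n$ to a vector means adding it to every coordinate.

\begin{lem}\label{small}
For all large $n$ there is $Y_n\in P(X)\cap Q(S)$ with holonomy $\sigma_{\mu^n,\,x(\ze^0+n)}$, where $\mu^n\to\mu$. The components of $P(X)\cap Q(S)$ containing the points $Y_n$ converge to $Y$.
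\end{lem}

\begin{proof}
Through the holonomy map, $x$ is a holomorphic map to $\C^d$ defined near $Y$ in $P(X)$. A zero of $x$ close to $Y$ has holonomy $\sigma_{\mu'}$ with $\mu'$ close to $\mu$. As $\hol$ is locally injective, this zero is $\Gr_\gamma(Z_{\mu'})$. Then $G_\gamma(\mu')=X$, and so $\mu'=\mu$.

Thus there is a ball $B\subset P(X)$ about $Y$ such that $Y$ is the only zero of $x$ in $\overline B$. Since $\dim P(X)=d$, the image $x(B)$ contains a neighborhood of $0$. The open sets
$$
\Delta_n:=\{Y'\in B:\ x(Y')\in x(\Delta+n)\}
$$
converge to $Y$. For large $n$ they contain a point $Y_n$ with $x(Y_n)=x(\ze^0+n)$, and $x(\bd\Delta_n)\subset x(\bd\Delta+n)$.

The holonomies of the $Y_n$ converge tangentially to $(\mu,\ze^0)\in\mathcal G$. So $Y_n\in Q(S)$ for large $n$, by Proposition \ref{suf}. If $\bd\Delta_n$ met $Q(S)$ for infinitely many $n$, we would obtain quasi-Fuchsian representations converging tangentially to $(\mu,\ze)$ with $\ze\in\bd\Delta$. This contradicts Proposition \ref{nec} and \eqref{barrier}. Hence, for large $n$, the component of $Y_n$ is contained in $\Delta_n$.
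\end{proof}

Next we join the points $Y_n$ by paths which leave $P(X)$.

\begin{lem}\label{same}
For all large $n$, the points $Y_n$ and $Y_{n+1}$ lie in the same component of $Q(S)$.
\end{lem}

\begin{proof}
The set $\mathcal G$ is the image of $\Mo\times\Mo$ under the linear isomorphism
$$
(v,v')\mapsto\big((k+1)v+kv',\ v+v'\big).
$$
So it is open and connected. Its first coordinate always lies in $\Mo$, because $km_0>1$. It is also invariant under $\ze\mapsto\ze+1$. Choose a path $(\mu(t),\ze(t))$ in $\mathcal G$ from $(\mu,\ze^0)$ to $(\mu,\ze^0+1)$.

For large $n$, form a path in the $(\mu,x)$-space from three pieces:
\begin{enumerate}
\item the segment from $\mu^n$ to $\mu$, with $x=x(\ze^0+n)$;
\item the path $(\mu(t),x(\ze(t)+n))$;
\item the segment from $\mu$ to $\mu^{n+1}$, with $x=x(\ze^0+n+1)$.
\end{enumerate}
Any sequence of points on these paths, with $n\to\infty$, has a subsequence converging tangentially to a point of $\mathcal G$. By Proposition \ref{suf}, for large $n$ the whole path consists of quasi-Fuchsian representations.

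Let $K\subset\Mo$ be a compact neighborhood of the loop $\mu(t)$. Since $\hol$ is a local homeomorphism, the lift $(\mu',0)\mapsto\Gr_\gamma(Z_{\mu'})$ extends to a continuous lift of $\sigma_{\mu',x}$ to $P(S)$ on a neighborhood of $K\times\{0\}$. For large $n$ our path lies in this neighborhood, and its lift joins $Y_n$ to $Y_{n+1}$ in $Q(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{same}, there is $\beta$ such that $Y_n\in B_\beta(X)$ for all large $n$. By Lemma \ref{small}, the components of $B_\beta(X)$ containing these points are non-empty open sets which converge to the point $Y$. So infinitely many of them are distinct. Finally $\beta\ne0$, because $B_0(X)$ is connected.
\end{proof}

Each slice has only one Fuchsian center \cite{SW}, so we obtain the following.

\begin{cor}
For every closed Riemann surface $X$ of genus at least two, the set $P(X)\cap Q(S)$ has infinitely many bounded components which contain no structure with Fuchsian holonomy.
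\end{cor}

\end{document}
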